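\documentclass[reqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\numberwithin{equation}{section}

\newtheorem{THEalpha}{Theorem}
\renewcommand{\theTHEalpha}{\Alph{THEalpha}}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]

\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vep}{\varepsilon}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bm}{\mathbf{m}}
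\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\tilde{\widetilde}
\def\hat{\widehat}

\title[Local rigidity of isometric extensions]{A short proof of local rigidity for isometric extensions of higher rank actions on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Chen and Damjanovi\'c: isometric toral extensions, with rational averages, of higher rank $\ZZ^2$ actions by toral automorphisms are $C^\infty$ locally rigid among actions with the intersection property. The conjugacy is built from trigonometric polynomials, and neither tame estimates nor a tame splitting are needed. We also make precise on which tori the intersection property has to be assumed.
\end{abstract}
\maketitle

\section{Introduction}

A matrix $A\in \mathrm{GL}(d,\ZZ)$ and a function $\tau\in C^\infty(\TT^d,\RR^s)$ determine the isometric extension
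\[
\cT_{A,\tau}(x,y)=(Ax,\ y+\tau(x)),\qquad (x,y)\in\TT^d\times\TT^s .
\]
We consider $\ZZ^2$ actions $\alpha=\langle \cT_{A_1,\tau_1},\cT_{A_2,\tau_2}\rangle$ generated by two commuting maps of this kind. The base action $\langle A_1,A_2\rangle$ is assumed to be \emph{higher rank}, that is, to have no rank-one factor. It need not contain an Anosov element, and its matrices need not be semisimple. What can be said about perturbations of $\alpha$ depends on the averages $[\tau_j]=\int_{\TT^d}\tau_j\,dx$. Three cases have been studied.

$\bullet$ For $s=0$, Damjanovi\'c and Katok \cite{DK} proved that $\alpha$ is $C^\infty$ locally rigid.

$\bullet$ For simultaneously Diophantine averages, Damjanovi\'c and Fayad \cite{DF} proved rigidity among perturbations that keep the translation vectors along the fiber.

$\bullet$ For rational averages, Chen and Damjanovi\'c \cite{CD} proved rigidity among perturbations with an intersection property.

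This paper gives a new proof of the third result, and of the first as the case $s=0$.

\subsection{Background on the method}
The proofs in \cite{DK,CD} are KAM iterations. Most of the work goes into a \emph{tame splitting}: an approximate solution of the linearized commutation relation is written as an exact solution plus a remainder, and both are estimated in every $C^r$ norm with a fixed loss of derivatives. In \cite{CD} this has to be done in the fiber direction too. It is accompanied by a study of smooth dependence on the fiber variable, by separate treatments of the twisted and untwisted equations, and by an induction over Jordan blocks. The proof below has none of these steps. It also uses no interpolation inequalities and no tame estimates for compositions.

Several of its ingredients are borrowed. Summing along one generator and using the other to control the obstruction is the higher rank trick of \cite{KS,DK}. Lemma \ref{lem:orbits} is a weak form of the orbit estimates in \cite{KK,DK}; we prove it directly. The use of commutativity to make an obstruction quadratically small goes back to Moser \cite{M90}. So does the intersection property \cite{M62}, which is used here to control the fiber averages, as in \cite{CD}. The correction $H\mapsto H+DH\,h$ is the usual one for conjugacy problems \cite{Z}. Newton schemes on finite-dimensional spaces of increasing dimension are well known, see for example \cite{BBP}, and a KAM scheme with non-tame estimates for toral automorphisms appears in \cite{KSW}. The last step is Bochner's averaging argument \cite{B}.

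\subsection{The main result}
The higher rank assumption implies that there is a function $\phi\in C^\infty(\TT^d,\RR^s)$, unique up to a constant, with
\begin{equation}\label{eq:phi}
\phi\circ A_j-\phi=\tau_j-[\tau_j],\qquad j=1,2 .
\end{equation}
This is known, and is reproved in Proposition \ref{pro:phi}. The action $\alpha$ permutes the graphs of the functions $y_0+\phi$, $y_0\in\RR^s$. We put $\delta(\alpha)=\min_{c\in\RR^s}\|\phi-c\|_{1}$, where $\|\cdot\|_1$ is the $C^1$ norm.

\begin{defn}
Let $\chi\in C^1(\TT^d,\RR^s)$ and $\delta>0$. A map $F$ of $\TT^d\times\TT^s$ has the \emph{intersection property} $\IP(\chi,\delta)$ if $F(\Gamma)\cap\Gamma\neq\emptyset$ for every torus
\[
\Gamma=\{(x,\ y_0+\chi(x)+\psi(x)):x\in\TT^d\},\qquad y_0\in\RR^s,\quad \|\psi\|_{1}\leq\delta .
\]
\end{defn}

\begin{THEalpha}[{Chen--Damjanovi\'c \cite[Theorem A]{CD}}]\label{thm:main}
Let $\alpha=\langle \cT_{A_1,\tau_1},\cT_{A_2,\tau_2}\rangle$ be a smooth $\ZZ^2$ action with higher rank base and rational averages. Let $M_0$ be the least positive integer with $M_0[\tau_1],M_0[\tau_2]\in\ZZ^s$. There is an integer $\mu=\mu(\alpha)$, and for every $\delta>0$ there is $\vep=\vep(\alpha,\delta)>0$, such that a smooth $\ZZ^2$ action $\tilde\alpha$ is $C^\infty$-conjugate to $\alpha$ whenever
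\begin{enumerate}
\item[(i)] the generators of $\tilde\alpha$ are $\vep$-close to those of $\alpha$ in the $C^\mu$ topology;
\item[(ii)] $\tilde\alpha(\bm)$ and $\tilde\alpha(\bn)$ satisfy $\IP(\phi,\delta)$ for two linearly independent $\bm,\bn\in\ZZ^2\cap[-M_0,M_0]^2$.
\end{enumerate}
If $\delta>\delta(\alpha)$, the same statement holds with $\IP(0,\delta)$ in place of $\IP(\phi,\delta)$.
\end{THEalpha}

The last sentence follows from the rest, since $\IP(0,\delta)$ implies $\IP(\phi,\delta-\delta(\alpha))$.

\begin{Rem}\label{rem:delta}
In \cite{CD} the intersection property is stated as $\IP(0,\delta)$, for a fixed $\delta$ whose size is not specified. It is then used in the coordinates in which $\alpha$ is a product, that is, in the form $\IP(\phi,\delta)$. Theorem \ref{thm:main} covers both forms. They coincide when $\tau_1,\tau_2$ are constant, and then $\delta(\alpha)=0$. In general the first form does need a lower bound on $\delta$: for $s=1$ the conclusion is false under $\IP(0,\delta)$ for every $\delta<\delta(\alpha)$, see Proposition \ref{pro:sharp}.
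\end{Rem}

The volume preserving results \cite[Theorems B and C]{CD} are deduced there from this theorem and its product case. We do not revisit those deductions.

\subsection{Strategy of the proof}
We linearize only on trigonometric polynomials of degree at most $N$, and we allow every estimate to lose a fixed power of $N$. Then it does not matter which norm is used. The series that solve the linearized equations have only $O(\log^2N)$ terms at each relevant frequency, and the trivial bound on each term is enough. The only quantity that needs care is the \emph{degree} of the solution, and it turns out to be barely larger than $N$.

The approximate conjugacies are also kept polynomial. Their higher derivatives are then controlled by their degrees, so the iteration has to follow only the $C^0$ error. This error satisfies one recursive inequality, which gives both convergence and smoothness.

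The two reductions are short as well. Equation \eqref{eq:phi} is solved by applying the product case to a rescaled cocycle, and one average passes from a subgroup of finite index to all of $\ZZ^2$.

\subsection{Organization of the paper}
Section \ref{sec:prelim} contains the facts we need about integer orbits and Fourier series. Section \ref{sec:product} states the product case, Theorem \ref{thm:product}, and derives \eqref{eq:phi} from it. Sections \ref{sec:linear} and \ref{sec:KAM} prove Theorem \ref{thm:product}. Theorem \ref{thm:main} is proved in Section \ref{sec:final}.

\subsection{Notation}
We put $\nu=d+s$ and identify functions on $\TT^\nu$ with periodic functions on $\RR^\nu$. Euclidean norms and the associated operator norms are written $|\cdot|$. We set $\|u\|_r=\max_{k\leq r}\sup|D^ku|$ and $[u](y)=\int_{\TT^d}u(x,y)\,dx$. Composition of maps is often written as juxtaposition.

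A \emph{polynomial} is a trigonometric polynomial $u:\TT^\nu\to\RR^\nu$. Its \emph{degree} is the largest $|\xi|$ with $\hat u(\xi)\neq0$. Once matrices $A,B$ are fixed, $C$ denotes constants that depend only on $A,B,s$. For a large parameter $N$ we write
\[
X\preceq Y\qquad\text{if}\qquad X\leq N^{C}\,Y .
\]

\section{Preliminaries}\label{sec:prelim}

\subsection{Orbits of integer vectors}
For commuting $A,B\in\mathrm{GL}(d,\ZZ)$ we use the higher rank condition in the form
\begin{equation}\tag{HR}\label{HR}
\text{for $(l,k)\in\ZZ^2\setminus\{0\}$, no eigenvalue of $A^lB^k$ is a root of unity.}
\end{equation}
Equivalently, these automorphisms are all ergodic. Every higher rank action satisfies \eqref{HR} (cf.\ \cite{S}). Indeed, otherwise the transpose of some $A^lB^k$ with $(l,k)\neq0$ fixes a nonzero integer vector. Its fixed integer vectors form a lattice invariant under $A^T$ and $B^T$, and the dual torus of this lattice is a rank-one factor. Note that the dual matrices $A_*=(A^T)^{-1}$ and $B_*=(B^T)^{-1}$ satisfy \eqref{HR} when $A,B$ do.

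\begin{Lem}\label{lem:orbits}
Let $A,B$ satisfy \eqref{HR}, let $N\geq2$ and $n\in\ZZ^d\setminus\{0\}$.
\begin{enumerate}
\item[(a)] If $|n|\leq N$ and $|A^lB^kn|\leq N$, then $|l|+|k|\leq C\log N$.
\item[(b)] If $|A^{l_1}n|\leq N$ and $|A^{l_2}n|\leq N$ with $l_1\leq0\leq l_2$, then $|n|\leq CN(\log N)^d$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) Let $W$ be the real span of the orbit of $n$. Both matrices act as automorphisms of the lattice $W\cap\ZZ^d$. Triangularize $A|_W$ and $B|_W$ simultaneously over $\CC$, with diagonal entries $a_i$ and $b_i$, and consider the seminorm
\[
\theta(l,k)=\max_i\big|\,l\log|a_i|+k\log|b_i|\,\big|,\qquad (l,k)\in\RR^2 .
\]
We claim that $\theta$ is a norm. If it vanished on a line, Dirichlet's approximation theorem would give a sequence of nonzero integer points along which $\theta\to0$. The characteristic polynomials of the corresponding maps $A^lB^k|_W$ are monic, integral and have bounded roots. One of them therefore occurs infinitely often, and all its roots have modulus one. By Kronecker's theorem they are roots of unity, contrary to \eqref{HR}. Since $a_i$ and $b_i$ are eigenvalues of $A$ and $B$, only finitely many norms $\theta$ arise. Hence $|l|+|k|\leq C\theta(l,k)$ with $C$ independent of $n$.

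Now let $M=A^lB^k$ be as in the statement. By the Cayley--Hamilton theorem, $W$ has a basis of integer vectors of the form $w=A^pB^qn$ with $0\leq p,q<d$. They satisfy $|w|\leq CN$ and $|Mw|=|A^pB^qMn|\leq CN$. A nonzero minor of an integer matrix has modulus at least $1$, so by Cramer's rule the matrix of $M|_W$ in this basis has entries at most $CN^d$. The eigenvalues of $M|_W$ thus have modulus at most $CN^d$. Their product is $\pm1$, so they also have modulus at least $(CN^d)^{-d}$. This gives $\theta(l,k)\leq C\log N$.

(b) Write $\RR^d=W^+\oplus W^-$, where $W^+$ corresponds to the eigenvalues of $A$ of modulus greater than $1$ and $W^-$ to the others. For $t\geq0$ we have $|A^{-t}|_{W^+}|\leq C$ and $|A^{t}|_{W^-}|\leq C(1+t)^d$. The two components of $n$ therefore satisfy
\[
|n^+|\leq C|A^{l_2}n|\leq CN,\qquad |n^-|\leq C(1+|l_1|)^d|A^{l_1}n|\leq C(1+|l_1|)^dN .
\]
Finally $|l_1|\leq l_2-l_1\leq C\log N$, by (a) applied to $A^{l_1}n$.
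\end{proof}

\subsection{Trigonometric polynomials}
A polynomial $u$ of degree at most $K$, where $K\geq1$, satisfies
\begin{equation}\label{eq:bernstein}
\max_\xi|\hat u(\xi)|\leq\|u\|_0\leq CK^\nu\max_\xi|\hat u(\xi)|,\qquad \|u\|_r\leq C_rK^r\|u\|_0 .
\end{equation}
The last estimate is Bernstein's inequality. Thus on polynomials of degree at most $N^2$, the norms $\max|\hat u|$, $\|u\|_0$, $\|u\|_1$ and $\|u\|_2$ are equivalent in the sense of $\preceq$. We use this without comment.

If $f$ is smooth, then $|\hat f(\xi)|\leq C_r|\xi|^{-r}\|f\|_r$. So the partial sum $p$ of its Fourier series over $|\xi|\leq K$ satisfies
\begin{equation}\label{eq:tail}
\|f-p\|_0\leq C_rK^{\nu-r}\|f\|_r,\qquad r>\nu .
\end{equation}

\section{Actions of product type}\label{sec:product}

Given $A,B$ satisfying \eqref{HR}, we put
\[
L_1(x,y)=(Ax,y),\qquad L_2(x,y)=(Bx,y).
\]
A map of $\TT^\nu$ close to $L_j$ is identified with its lift to $\RR^\nu$ close to $L_j$. The following theorem corresponds to \cite[Theorem 3.1]{CD}.

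\begin{The}\label{thm:product}
There is an integer $\mu=\mu(A,B,s)$, and for every $\delta>0$ there is $\vep>0$, with the following property. Let $F_1,F_2$ be commuting $C^\infty$ diffeomorphisms of $\TT^\nu$ which satisfy $\IP(0,\delta)$ and $\|F_j-L_j\|_\mu\leq\vep$. Then there is a $C^\infty$ diffeomorphism $H=\id+u$, with $u$ periodic and $\|u\|_1\leq\delta$, such that $F_jH=HL_j$ on $\RR^\nu$ for $j=1,2$.
\end{The}

Its proof, in Sections \ref{sec:linear} and \ref{sec:KAM}, does not use the next proposition.

\begin{Pro}\label{pro:phi}
If $\cT_{A_1,\tau_1}$ and $\cT_{A_2,\tau_2}$ commute and $A_1,A_2$ satisfy \eqref{HR}, then \eqref{eq:phi} has a $C^\infty$ solution $\phi$, unique up to a constant. The map $\fH(x,y)=(x,y+\phi(x))$ satisfies
\[
\fH^{-1}\,\cT_{A_j,\tau_j}\,\fH=\cT_{A_j,[\tau_j]},\qquad j=1,2 .
\]
\end{Pro}

\begin{proof}
Commutativity says that $\tau_1\circ A_2+\tau_2-\tau_2\circ A_1-\tau_1$ is a constant integer vector. Its average is zero, so it vanishes. Fix a coordinate of $\RR^s$, and let $\sigma_j$ be that coordinate of $\tau_j-[\tau_j]$. The maps $F_j(x,y)=(A_jx,y+t\sigma_j(x))$ of $\TT^d\times\TT^1$ then commute for every $t$. They satisfy $\IP(0,1)$, because $\psi+t\sigma_j-\psi\circ A_j$ is a real function of mean zero and so has a zero.

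For small $t>0$, Theorem \ref{thm:product} gives $H$ with $H^{-1}F_j=L_jH^{-1}$. Write the last coordinate of $H^{-1}$ as $y+v(x,y)$. Then
\[
t\sigma_j(x)+v\big(A_jx,\ y+t\sigma_j(x)\big)=v(x,y).
\]
Integrating over $y\in\TT^1$ shows that $-t^{-1}\int v(x,y)\,dy$ solves the chosen coordinate of \eqref{eq:phi}. Uniqueness follows from the ergodicity of $A_1$, and the last assertion is a restatement of \eqref{eq:phi}.
\end{proof}

\section{The linearized equations}\label{sec:linear}

On functions $u:\TT^\nu\to\RR^\nu$ consider the commuting operators $P_ju=L_j^{-1}(u\circ L_j)$. The linearized conjugacy equations are $(P_j-1)h=p_j$, and their compatibility is measured by
\[
\cL(p_1,p_2)=(P_2-1)p_1-(P_1-1)p_2 .
\]
For a frequency $\xi=(n,n')\in\ZZ^d\times\ZZ^s$ we have
\begin{equation}\label{eq:fourier}
\hat{P_1^lP_2^ku}\,(n,n')=L_1^{-l}L_2^{-k}\;\hat u(A_*^lB_*^kn,\,n').
\end{equation}
This formula also defines $P_1$ and $P_2$ on formal Fourier series.

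\begin{Pro}\label{pro:linear}
Let $N$ be large, let $p_1,p_2$ be polynomials of degree at most $N$, and let $g=\cL(p_1,p_2)$. There are a polynomial $h$ and functions $c_1,c_2$ of $y$ alone, with values in $\{0\}\times\RR^s$, such that
\[
\deg h\leq N(\log N)^{d+1},\qquad \|h\|_0\preceq\|p_1\|_0,\qquad \|p_j-(P_j-1)h-c_j\|_0\preceq\|g\|_0\quad(j=1,2).
\]
\end{Pro}

\begin{proof}
The average $[\,\cdot\,]$ commutes with $P_1,P_2$ and increases neither the degree nor the $C^0$ norm. So we may treat $[p_j]$ and $p_j-[p_j]$ separately and add the results.

\smallskip
\noindent\emph{Case 1: $p_1,p_2$ depend only on $y$.} On such functions $P_j$ is multiplication by $L_j^{-1}$. Write $p_j=(p_j',p_j'')$ and $g=(g',g'')$ according to $\RR^d\times\RR^s$, and put $J=(A^{-1}-I)^{-1}$. Take $h=(Jp_1',0)$ and $c_j=(0,p_j'')$. The two remainders are $0$ and $(-Jg',0)$.

\smallskip
\noindent\emph{Case 2: $[p_1]=[p_2]=0$.} Here we take $c_j=0$. Let $u$ be any polynomial with $[u]=0$ and $\deg u\leq N^2$, and let $S\subset\ZZ^2$. By \eqref{eq:fourier} and Lemma \ref{lem:orbits}(a) for $A_*,B_*$, only finitely many terms of $\sum_{(l,k)\in S}P_1^lP_2^ku$ contribute at each frequency. So this sum is a formal Fourier series, and such sums can be rearranged and telescoped freely. At a frequency $|\xi|\leq N^2$, only terms with $|l|+|k|\leq C\log N$ contribute, and each contributes at most $C^{|l|+|k|}\|u\|_0$. Therefore
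\begin{equation}\label{eq:sums}
\Big|\sum_{(l,k)\in S}\hat{P_1^lP_2^ku}\,(\xi)\Big|\preceq\|u\|_0\qquad\text{for } |\xi|\leq N^2 .
\end{equation}
This applies to $p_1$, $p_2$ and $g$. Define
\[
h^+=-\sum_{l\geq0}P_1^lp_1,\qquad h^-=\sum_{l<0}P_1^lp_1 .
\]
Substituting the definition of $g$ and telescoping, we find
\begin{gather}
(P_1-1)h^+=p_1,\qquad (P_2-1)h^+=p_2-\sum_{l\geq0}P_1^lg,\label{eq:formal}\\
h^+-h^-=\sum_{l\in\ZZ}\sum_{k\geq0}P_1^lP_2^kg .\label{eq:obstruction}
\end{gather}
Let $h$ be the part of $h^+$ with frequencies $|\xi|\leq N':=N(\log N)^{d+1}$. It is real, and $\|h\|_0\preceq\|p_1\|_0$ by \eqref{eq:sums}. Put $w=h^+-h$.

Suppose that $h^+$ and $h^-$ both have a nonzero coefficient at $\xi=(n,n')$. Then $n\neq0$, $|n'|\leq N$, and the $A_*$-orbit of $n$ meets the ball of radius $N$ both at a negative time and at a nonnegative time. By Lemma \ref{lem:orbits}(b), $|\xi|\leq N+CN(\log N)^d\leq N'$. Consequently every nonzero coefficient of $w$ equals the corresponding coefficient of $h^+-h^-$. By \eqref{eq:obstruction} and \eqref{eq:sums},
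\begin{equation}\label{eq:w}
|\hat w(\xi)|\preceq\|g\|_0\qquad\text{for }|\xi|\leq N^2 .
\end{equation}
Now \eqref{eq:formal} gives
\[
p_1-(P_1-1)h=(P_1-1)w,\qquad p_2-(P_2-1)h=(P_2-1)w+\sum_{l\geq0}P_1^lg .
\]
The left sides are polynomials of degree at most $CN'$. At frequencies $|\xi|\leq CN'$, the right sides involve only coefficients of $w$ and of $\sum_{l\geq0}P_1^lg$ at frequencies of length at most $N^2$. By \eqref{eq:w} and \eqref{eq:sums} these are $\preceq\|g\|_0$, which proves the proposition.
\end{proof}

\section{The KAM scheme and proof of Theorem \ref{thm:product}}\label{sec:KAM}

The property $\IP(0,\delta)$ persists when $\delta$ decreases, so we assume $\delta\leq\frac14$ and put $\rho=\delta/6$. We take $\vep\leq\frac14$ so small that the lifts $F_1,F_2$ commute on $\RR^\nu$. This is possible because $F_1F_2-F_2F_1$ is a constant integer vector of length at most $C\vep$. These two maps stay fixed throughout the iteration. For $H=\id+u$ with $u$ periodic, the error is
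\[
E(H)=\max_{j=1,2}\|F_jH-HL_j\|_0 .
\]

The intersection property is used in the following form. If $\Psi=\id+v$ with $v$ smooth and periodic and $\|v\|_1\leq3\rho$, then
\begin{equation}\label{eq:IP}
\text{for all $y\in\RR^s$ and $j=1,2$ there are $x,x'\in\RR^d$ with } F_j\Psi(x,y)=\Psi(x',y).
\end{equation}
Indeed, by the inverse function theorem $\Psi(\TT^d\times\{y\})$ is the graph of $y+\psi$ with $\|\psi\|_1\leq2\|v\|_1\leq\delta$. So the equality holds up to a vector in $\ZZ^d\times\ZZ^s$. The first component of this vector can be absorbed in $x'$. The second vanishes, because the fiber coordinates of both sides are within $\frac38$ of $y$.

\subsection{The inductive step}

\begin{Pro}\label{pro:step}
There are an integer $b=b(A,B,s)>\nu$ and a number $N_*=N_*(A,B,s,\delta)$ with the following property. Let $N\geq N_*$ and $H=\id+u$, where $u$ is a polynomial and
\[
\deg u\leq N,\qquad \|u\|_1\leq\rho,\qquad E:=E(H)\leq N^{-b}.
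\]
Then there is $H'=\id+u'$, with $u'$ a polynomial, such that for every integer $r>\nu$
\begin{equation}\label{eq:step}
\deg u'\leq N^{3/2},\qquad \|u'-u\|_1\leq N^bE,\qquad E(H')\leq N^b\big(E^2+C_rN^{-r/4}\big).
\end{equation}
Here $C_r$ depends only on $r,A,B,s$ and an upper bound for $\max_j\|F_j-L_j\|_r$.
\end{Pro}

\begin{proof}
The exponents implicit in $\preceq$ below do not depend on $b$, which is chosen larger than all of them at the end.

\smallskip
\noindent\emph{Step 1: the conjugated maps.} The map $H$ is a diffeomorphism, and $H^{\pm1}$ are $2$-Lipschitz. Write $G_j=H^{-1}F_jH=L_j(\id+f_j)$, with $f_j$ periodic. Then
\begin{equation}\label{eq:fj}
\|f_j\|_0\leq CE,\qquad \|f_j\|_r\leq C_rN^r .
\end{equation}
The first bound is clear. For the second, replace each map $G$ by $G^\sharp(z)=NG(z/N)$. This respects composition and multiplies $k$-th derivatives by $N^{1-k}$. The derivatives of orders $1,\dots,r$ of $F_j^\sharp$ are bounded by $C_r$. So are those of $H^\sharp$, by Bernstein's inequality for $Du$, and $|(DH^\sharp)^{-1}|\leq2$. By the chain rule, the derivatives of the same orders of $G_j^\sharp=(H^\sharp)^{-1}F_j^\sharp H^\sharp$ are bounded by $C_r$. Undoing the scaling gives \eqref{eq:fj}.

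\smallskip
\noindent\emph{Step 2: the linearized equations.} Let $p_j$ be the partial Fourier sum of $f_j$ over $|\xi|\leq K:=N^{5/4}$. By \eqref{eq:tail} and \eqref{eq:fj},
\begin{equation}\label{eq:eta}
\|p_j\|_1\preceq E,\qquad \eta:=\max_j\|f_j-p_j\|_0\leq C_rN^{5\nu/4-r/4}.
\end{equation}
Hence, for points $z,z'\in\RR^\nu$,
\begin{equation}\label{eq:replace}
|z'-z|\preceq E\quad\Longrightarrow\quad |f_j(z')-p_j(z)|\preceq E^2+\eta .
\end{equation}
The relation $G_1G_2=G_2G_1$ reads
\[
f_2+L_2^{-1}(f_1\circ G_2)=f_1+L_1^{-1}(f_2\circ G_1).
\]
Since $\|G_j-L_j\|_0\leq CE$, applying \eqref{eq:replace} to the four terms gives $\|\cL(p_1,p_2)\|_0\preceq E^2+\eta$. Let $h,c_1,c_2$ be given by Proposition \ref{pro:linear}, with $K$ in place of $N$. For large $N$,
\[
\deg h\leq K(\log K)^{d+1}\leq N^{3/2}-N,\qquad \|h\|_1\preceq E .
\]
In particular $\|h\|_1\leq\rho$, if $b$ and $N_*$ are large enough. Put $\Phi=\id+h$. By \eqref{eq:replace}, Proposition \ref{pro:linear} and $L_jc_j=c_j$,
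\begin{equation}\label{eq:R}
G_j\Phi-\Phi L_j=L_j\big(f_j\circ\Phi-(P_j-1)h\big)=c_j+R_j,\qquad \|R_j\|_0\preceq E^2+\eta .
\end{equation}

\smallskip
\noindent\emph{Step 3: the fiber averages.} Fix $j$ and $y$. Since $\|H\Phi-\id\|_1\leq3\rho$, property \eqref{eq:IP} gives $x,x'$ with $G_j\Phi(x,y)=\Phi(x',y)$. Write $L_j(x,y)=(x'',y)$. Then \eqref{eq:R} becomes
\[
(x'-x'',0)-c_j(y)=R_j(x,y)-\big(h(x',y)-h(x'',y)\big).
\]
The two vectors on the left are orthogonal. So $a=\max\{|x'-x''|,|c_j(y)|\}$ satisfies $a\leq\|R_j\|_0+\rho a$, whence $|c_j(y)|\leq2\|R_j\|_0$. Therefore $\|G_j\Phi-\Phi L_j\|_0\preceq E^2+\eta$. As $F_jH=HG_j$ and $H$ is $2$-Lipschitz, we obtain $E(H\Phi)\preceq E^2+\eta$.

\smallskip
\noindent\emph{Step 4: return to polynomials.} Define
\[
H'=H+DH\,h,\qquad\text{that is,}\qquad u'=u+h+Du\,h .
\]
Then $u'$ is a polynomial of degree at most $N^{3/2}$, and $\|u'-u\|_1\preceq E$. By Taylor's formula, $\|H'-H\Phi\|_0\leq\|u\|_2\|h\|_0^2\preceq E^2$. Since $F_j$ is $C$-Lipschitz,
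\[
E(H')\leq E(H\Phi)+C\|H'-H\Phi\|_0\preceq E^2+\eta .
\]
Together with \eqref{eq:eta}, this gives \eqref{eq:step}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:product}}
Put $\mu=32b$, and let $C_\mu$ be the constant in \eqref{eq:step} for the bound $\|F_j-L_j\|_\mu\leq1$. Let $N_{i+1}=N_i^{3/2}$, where $N_0\geq N_*$ is so large that
\[
1+C_\mu\leq N_0^b,\qquad \sum_{i\geq0}N_i^{-3b}\leq\rho .
\]
Take $\vep\leq N_0^{-4b}$. Starting from $H_0=\id$, we construct $H_i=\id+u_i$ with
\[
\deg u_i\leq N_i,\qquad \|u_i\|_1\leq\sum_{k<i}N_k^{-3b},\qquad E_i:=E(H_i)\leq N_i^{-4b}.
\]
These hold for $i=0$. If they hold for $i$, Proposition \ref{pro:step} gives $H_{i+1}$ with $\deg u_{i+1}\leq N_{i+1}$ and $\|u_{i+1}-u_i\|_1\leq N_i^{-3b}$. Taking $r=\mu$ in \eqref{eq:step}, we get
\[
E_{i+1}\leq(1+C_\mu)N_i^{-7b}\leq N_i^{-6b}=N_{i+1}^{-4b}.
\]

The same inequality improves the rate. Suppose that $E_i=O(N_i^{-a})$ as $i\to\infty$, for some $a\geq4b$. Since $F_1,F_2$ are $C^\infty$, we may use \eqref{eq:step} with any $r\geq8a$, and we obtain
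\[
E_{i+1}=O(N_i^{b-2a})=O(N_i^{-7a/4})=O(N_{i+1}^{-7a/6}).
\]
Repeating this, $E_i=O(N_i^{-a})$ for every $a$. By Bernstein's inequality,
\[
\|u_{i+1}-u_i\|_r\leq C_rN_i^{3r/2+b}E_i,
\]
which is summable for every $r$. So $u_i$ converges in $C^\infty$ to some $u$ with $\|u\|_1\leq\rho$. The map $H=\id+u$ is a $C^\infty$ diffeomorphism, and $E(H)=0$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:final}

\subsection{Construction of the conjugacy}
Conjugate both actions by the map $\fH$ of Proposition \ref{pro:phi}. This operation is continuous in each $C^\mu$ topology, and it turns $\IP(\phi,\delta)$ into $\IP(0,\delta)$. So we may assume that $\phi=0$ and that $\alpha$ is affine:
\[
\alpha(\bk)(x,y)=\big(A_1^{k_1}A_2^{k_2}x,\ y+k_1[\tau_1]+k_2[\tau_2]\big).
\]
There are finitely many possible pairs $\bm,\bn$. It is therefore enough to find $\mu$ and $\vep$ for one fixed pair. For $\bk$ in any fixed finite set, $\tilde\alpha(\bk)$ tends to $\alpha(\bk)$ in $C^\mu$ as $\vep\to0$.

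\smallskip
\noindent\textbf{Part 1. A subgroup of finite index.} If $\alpha(\bm)$ translated the fiber nontrivially, then for small $\vep$ the map $\tilde\alpha(\bm)$ would move $\TT^d\times\{0\}$ off itself, contrary to (ii). The same holds for $\bn$. Hence $\alpha(\bm)=L_1$ and $\alpha(\bn)=L_2$, where $A=A_1^{m_1}A_2^{m_2}$ and $B=A_1^{n_1}A_2^{n_2}$. These matrices satisfy \eqref{HR}, because $\bm,\bn$ are linearly independent.

Theorem \ref{thm:product} now provides $\mu$ and a diffeomorphism $H$ such that the action $\beta=H^{-1}\tilde\alpha H$ coincides with $\alpha$ on the subgroup $\Lambda=\ZZ\bm+\ZZ\bn$, which has finite index. By decreasing $\delta$ and then $\vep$, we can make $H$ as $C^1$-close to the identity as we wish. The generators of $\beta$ are then as $C^1$-close as we wish to those of $\alpha$.

\smallskip
\noindent\textbf{Part 2. Averaging.} Since $\beta=\alpha$ on $\Lambda$, the map $\alpha(\bk)^{-1}\beta(\bk)$ depends only on the class of $\bk$ in the finite group $Q=\ZZ^2/\Lambda$. Choosing representatives, we see that all these maps are $C^1$-close to the identity. Let $\gamma_\bk$, $\bk\in Q$, be their lifts close to the identity, and put
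\[
V=\frac1{\#Q}\sum_{\bk\in Q}\gamma_\bk .
\]
Then $V-\id$ is smooth, periodic and $C^1$-small, so $V$ is a $C^\infty$ diffeomorphism of $\TT^\nu$.

Let $\be_1,\be_2$ be the standard generators of $\ZZ^2$. Let $\alpha_j$ be an affine lift of $\alpha(\be_j)$, and let $\beta_j$ be the lift of $\beta(\be_j)$ close to it. The map $\alpha_j^{-1}\gamma_\bk\beta_j$ lifts $\alpha(\bk+\be_j)^{-1}\beta(\bk+\be_j)$ and is close to the identity, so it equals $\gamma_{\bk+\be_j}$. Affine maps commute with averages, and therefore
\[
\alpha_j^{-1}V\beta_j=\frac1{\#Q}\sum_{\bk\in Q}\gamma_{\bk+\be_j}=V .
\]
Thus $VH^{-1}$ conjugates $\tilde\alpha$ to $\alpha$. \qed

\subsection{The size of $\delta$}
We conclude with the example announced in Remark \ref{rem:delta}.

\begin{Pro}\label{pro:sharp}
Let $\alpha$ be as in Theorem \ref{thm:main}, with $s=1$, and let $0<\delta<\delta(\alpha)$. There are actions $\tilde\alpha$, arbitrarily $C^\infty$-close to $\alpha$ and not conjugate to it, such that $\tilde\alpha(M_0\be_1)$ and $\tilde\alpha(M_0\be_2)$ satisfy $\IP(0,\delta)$.
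\end{Pro}

\begin{proof}
Let $\tilde\alpha=\langle\cT_{A_1,\tau_1+c},\cT_{A_2,\tau_2+c}\rangle$, with $c$ small and irrational. Its generators commute. They are conjugate by $\fH$ to $\cT_{A_j,[\tau_j]+c}$, so they have no periodic points, whereas those of $\alpha$ do.

By \eqref{eq:phi}, the graph of $y_0+\psi$ meets its image under $\tilde\alpha(M_0\be_j)$ if the function
\[
w_\psi+M_0c,\qquad\text{where } w_\psi=(\phi-\psi)\circ A_j^{M_0}-(\phi-\psi),
\]
has a zero. Let $\psi$ range over the functions whose supremum norm and Lipschitz constant are at most $\delta$. This set is compact in $C^0$. Since $\delta<\delta(\alpha)$, the function $\phi-\psi$ is never constant, so $w_\psi\not\equiv0$ by ergodicity. As $w_\psi$ has mean zero, it takes both signs. By compactness, $\max w_\psi$ and $-\min w_\psi$ are bounded below by a positive constant. So for small $c$ every $w_\psi+M_0c$ has a zero.
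\end{proof}

\end{document}
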